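# Entire curves on Horikawa surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Green–Griffiths–Lang conjecture on a nonempty open set of Horikawa surfaces of each geometric genus $p\ge 9$. As $p$ grows, this set covers all but an exponentially small proportion of the main family.

An *entire curve* is a nonconstant holomorphic map defined on $\mathbf C$. The Green–Griffiths–Lang conjecture predicts that the entire curves of a surface of general type all lie in one algebraic curve. M. McQuillan [12] proved it when $c_1^2>c_2$. At the opposite extreme are the *Horikawa surfaces* [8], the minimal surfaces of geometric genus $p$ that reach Noether's bound $c_1^2=2p-4$. Their ratio $c_1^2/c_2$ tends to $1/5$.

X. Roulleau and E. Rousseau [15] put these surfaces forward as a test of the conjecture, and obtained results on their algebraic curves and on orbifold examples; see also the recent [1]. Y. Liu [11] found a hyperbolic one with $p=6$. For $p\ge7$ none is hyperbolic, since each carries a pencil of genus 2 curves with singular fibres. So Brody's openness theorem does not apply, and one cannot expect hyperbolicity almost everywhere, as proved for hypersurfaces in [6]. To our knowledge, the conjecture was not known on any open set of their moduli for $p\ge7$.

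Let $e\in\{0,1\}$ be the parity of $p$, and put $n=p+2+3e$. Denote by $V_p$ the space of polynomials
$$F(x,t)=\sum_{i=0}^6a_i(t)\,x^i,\qquad \deg a_i\le d_i:=n-ei .$$
The equation $w^2=F$ defines a double cover $X_F$ of the Hirzebruch surface $\mathbf F_e$, and $t:X_F\to\mathbf P^1$ is the pencil. When the branch curve is smooth, which is the general case, $X_F$ is a Horikawa surface of geometric genus $p$. For $p\geq 7$ these surfaces form a complete family, open in the moduli space. That space is connected unless $8$ divides $c_1^2$, when it has a second component [8].

Give $V_p$ the Hermitian norm $|\cdot|$ for which the monomials $\binom{d_i}{k}^{1/2}t^kx^i$ are orthonormal. *Random* will refer to the standard Gaussian measure or, equivalently, to Fubini–Study volume on the linear system of branch curves.

**Theorem.** *Let $U_p\subset V_p$ be the interior of the set of those $F$ for which every entire curve of $X_F$ lies in a singular fibre of $t$.*

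1. *$U_p$ is nonempty for every $p\ge9$.*
2. *There is $c>0$ such that, for all large $p$, a random $F\in V_p$ belongs to $U_p$ with probability at least $1-\exp(-cp)$. The same holds for $F$ random in any linear subspace of codimension at most $cp$.*

The singular fibres are made of rational and elliptic curves, so the exceptional set is determined exactly. The subspaces in (2) allow one to impose singularities on the branch curve, which is how surfaces above Noether's bound are built [14]. We do not prove the conjecture for every Horikawa surface. The remaining exponentially small set, the cases $p\le8$ and the second component are left open.

The proof has a parallel in the percolation method of B. Shiffman and M. Zaidenberg [16], as refined by J. Duval [4]. There a surface degenerates, and limits of entire curves can cross certain obstacles only through finitely many holes. Duval arranges the holes of two obstacles so that nothing gets through. Here the obstacles are two nearby singular fibres with incompatible holes. They leave no holomorphic section over a small disc of the base, and this property survives deformation. Five such discs confine all entire curves to fibres, and a random surface has of the order of $p$ of them.

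As in [4], two tools do most of the work. One is Brody's lemma [3], in Zalcman's form [17]:

*if holomorphic maps $f_k$ from a domain $\Omega\subset\mathbf C$ to a projective space do not form a normal family, there are $z_k\to z\in\Omega$ and $r_k\to0$ such that a subsequence of $f_k(z_k+r_k\,\cdot)$ converges to an entire curve.*

In particular, any sequence of entire curves has a subsequence converging to an entire curve after affine reparametrization. The other tool is persistence of intersections, which we need in this form (Rouché's theorem):

*if meromorphic functions $t_k$ converge to a function $t_\infty$ unramified at $z$, then for large $k$ they have holomorphic inverse branches on a fixed neighbourhood of $t_\infty(z)$.*

We also use two classical theorems. By Nevanlinna's, a nonconstant meromorphic function on $\mathbf C$ takes at least one of any five values at a point where it is unramified [7]. By Picard's, a compact curve of genus at least 2 contains no entire curve, and holomorphic maps from a punctured disc into it extend across the puncture [9].

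Write $x=x_0/x_1$ and view $F$ as a binary sextic depending on $t$. A *section* over an open set of the base is a holomorphic map $t\mapsto[x_0:x_1:w]$ satisfying $w^2=F$. Its target is the weighted plane $\mathbf P(1,1,3)$, which we embed in $\mathbf P^4$ by $[x_0^3:x_0^2x_1:x_0x_1^2:x_1^3:w]$. The existence of a section is unaffected by multiplying $F$ by a nonzero constant or by a linear change of $(x_0,x_1)$. Distances on $\mathbf P^1$ are spherical.

We begin with the reduction to sections.

**Filtering.** *For each $\delta>0$ there is $r>0$, independent of $p$ and $F$, with the following property. Suppose that $X_F$ has no section over any of five discs of radius $r$ whose centres are at mutual distance at least $\delta$. Then every entire curve of $X_F$ lies in a singular fibre.*

Suppose not. An entire curve cannot lie in a smooth fibre. So there are entire curves $f_k$ in surfaces $X_{F_k}$ for which $t_k=t\circ f_k$ is nonconstant, although $X_{F_k}$ has no section over five discs of radius $1/k$ with $\delta$-separated centres. We may assume that these centres converge to five distinct points. By Brody's lemma we may also assume that $t_k$ converges to a nonconstant meromorphic function $t_\infty$.

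By Nevanlinna's theorem, $t_\infty$ takes one of the five limit values, say $b$, at an unramified point. By persistence, $t_k$ has an inverse branch $\psi_k$ on a fixed neighbourhood of $b$. For large $k$ this neighbourhood contains one of the five discs, and $f_k\circ\psi_k$ is a section over it. This is a contradiction. $\square$

This is the case of small discs in Ahlfors' five islands theorem, and the argument is W. Bergweiler's [2].

**Making a filter.** We need a disc without sections. Consider
$$G(x,\tau)=(\tau-1)(\tau^2x^6+1).$$
For $\tau\ne0,1$, the curve $w^2=G$ is isomorphic to the genus 2 curve
$$C:\ W^2=X_0^6+X_1^6 .$$
The monodromy around $\tau=1$ is the involution $\iota:W\mapsto-W$. The monodromy around $\tau=0$ is generated by $\sigma:X_0\mapsto jX_0$, where $j$ is a primitive cube root of unity.

The holes of these two fibres are the fixed points of $\iota$ and of $\sigma$. The former are the six points where $W=0$, and the latter are the four points where $X_0X_1=0$. The two sets are disjoint.

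**Lemma.** *The equation $w^2=G$ has no section over $\mathbf C\setminus\{0,1\}$.*

Let $[x_0:x_1:w]$ be such a section, and let $E$ be the elliptic curve $v^2=u^3-1$. Put $\tau=u^3$, so that $\tau-1=v^2$. The formula
$$\Phi(u,v)=[\,u\,x_0(\tau):x_1(\tau):w(\tau)/v\,]$$
defines a holomorphic map to $C$ from the complement of a finite subset of $E$. By Picard's theorem it extends to $E$. It is then constant, since $C$ has larger genus than $E$.

But $\Phi(u,-v)=\iota\,\Phi(u,v)$ and $\Phi(ju,v)=\sigma\,\Phi(u,v)$. The value of $\Phi$ is therefore a hole of both fibres, which is impossible. $\square$

This obstruction can be localized, and it is stable. For a sextic $H=\sum h_i(\tau)x^i$ with holomorphic coefficients, put $\|H\|_\rho=\max_i\sup_{|\tau|\le\rho}|h_i(\tau)|$.

**Stability of the filter.** *There are $\rho,\epsilon>0$ such that $w^2=H$ has no section over the disc $|\tau|<\rho$ whenever $\|H-G\|_\rho<\epsilon$.*

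Suppose not. Then there are sextics $H_k$ with $\|H_k-G\|_k<1/k$, and sections $s_k$ of $w^2=H_k$ over $|\tau|<k$.

The maps $s_k$, with values in $\mathbf P^4$, form a normal family near each point of $\mathbf C\setminus\{0,1\}$. Otherwise Brody's lemma would give an entire curve in a fibre $w^2=G(\cdot,\tau)$ with $\tau\neq0,1$, and such a fibre is smooth of genus 2. So a subsequence of $(s_k)$ converges to a section of $w^2=G$ over $\mathbf C\setminus\{0,1\}$. This contradicts the lemma. $\square$

From now on $\rho$ and $\epsilon$ are fixed, and we write $\|\cdot\|$ for $\|\cdot\|_\rho$.

**Placing five filters.** We prove (1). Factor $R(t)=t^5-t$ as $R_1R_2$, with
$$(R_1,R_2)=(t^3-t,\ t^2+1)\ \text{ if } e=0,\qquad (R_1,R_2)=(t,\ t^4-1)\ \text{ if } e=1 .$$
For small $\eta>0$, set
$$F_\eta(x,t)=R(t-\eta)\,\bigl(R_1(t)^2x^6+R_2(t)^2\bigr).$$
If $e=0$, the coefficients $a_6$ and $a_0$ have degrees $11$ and $9$, while $n\ge12$. If $e=1$, they have degrees $7$ and $13$, while $n\ge14$. Thus $F_\eta\in V_p$ for all $p\ge9$.

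Let $b$ be a root of $R_1$, and choose $\kappa$ with $\kappa^3=R_2(b)/(\eta R_1'(b))$. As $\eta\to0$,
$$\frac{F_\eta(\kappa x,\ b+\eta\tau)}{\eta\,R'(b)\,R_2(b)^2}\longrightarrow G(x,\tau)$$
in the norm $\|\cdot\|$. The same computation applies at a root of $R_2$, after exchanging $x_0$ with $x_1$ and $R_1$ with $R_2$.

Let $r$ be the filtering radius for the five roots of $R$. Fix $\eta$ so small that the five rescaled sextics lie within $\epsilon/2$ of $G$, and that each disc $|t-b|<\rho\eta$ lies in the disc of radius $r$ about $b$. For every $F\in V_p$ close to $F_\eta$, the same changes of variables give sextics within $\epsilon$ of $G$. So $X_F$ has no section over any of the five discs, and filtering applies. Hence $F_\eta\in U_p$. Being open, $U_p$ contains equations of smooth branch curves. $\square$

**Filters at random.** We prove (2). The scheme is to produce a local model with positive probability and then to use concentration of measure. It comes from F. Nazarov and M. Sodin [13]; see D. Gayet and J.-Y. Welschinger [5] for such local models in random hypersurfaces. Below, $n$ is large and all constants are independent of $n$.

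View $a_i$ as a binary form of degree $d_i$ in the base variables. The group $SU(2)$ then acts unitarily on $V_p$. It replaces $X_F$ by an isomorphic surface, over a rotation of $\mathbf P^1$. For $b\in\mathbf P^1$, choose $g_b\in SU(2)$ sending $0$ to $b$, and put
$$F^b(x,\tau)=(F\circ g_b)\bigl(x,\tau/\sqrt n\bigr).$$
Call $b$ *blocked* if $\|F^b-G\|<\epsilon$. In that case $X_F$ has no section over the disc $g_b(\{|t|<\rho/\sqrt n\})$.

Choose a maximal set $B\subset\mathbf P^1$ for which the doubled discs $D_b=g_b(\{|t|<2\rho/\sqrt n\})$, $b\in B$, are disjoint. Comparing areas gives constants $c_1,C_1>0$ such that $\#B\ge c_1n$, and such that any disc of radius $\delta$ contains at most $C_1(\delta^2n+1)$ points of $B$.

We need two estimates. The first gives a constant $\gamma>0$ such that, for random $F\in V_p$ and every $b$,
$$\mathbf{Prob}\bigl(\|F^b-G\|\le\epsilon/2\bigr)\ge\gamma. \tag{a}$$
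By unitary invariance, the coefficient of $\tau^kx^i$ in $F^b$ is $\lambda_{ik}\xi_{ik}$. Here the $\xi_{ik}$ are independent standard complex Gaussians, and $\lambda_{ik}^2=\binom{d_i}{k}n^{-k}$. The latter number is at most $1/k!$, and tends to $1/k!$ as $n\to\infty$.

Fix $K\ge3$ with $7\sum_{k>K}\rho^k/\sqrt{k!}\le\epsilon/8$. By Markov's inequality, the terms with $k>K$ have total norm at most $\epsilon/4$ with probability at least $1/2$. Independently, the finitely many terms with $k\le K$ approximate $G$ within $\epsilon/4$ with a probability that stays bounded below as $n\to\infty$. This gives (a).

The second estimate gives a constant $L$ such that, for every $F\in V_p$,
$$\sum_{b\in B}\|F^b\|^2\le L^2|F|^2. \tag{b}$$
Let $a$ be one of the coefficients of $F$, a form of degree $d\in[n-6,n]$, and let $a^b$ be the corresponding coefficient of $F^b$. Write $|a|_{FS}^2=|a(t)|^2(1+|t|^2)^{-d}$ for its pointwise norm, and let $\mu$ be the invariant probability measure on $\mathbf P^1$. The contribution of $a$ to $|F|^2$ is $(d+1)\int|a|^2_{FS}\,d\mu$.

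On $|t|<2\rho/\sqrt n$ we have $(1+|t|^2)^{d+2}\le\exp(12\rho^2)$. The mean value inequality on discs of radius $\rho$ therefore gives
$$\sup_{|\tau|\le\rho}|a^b|^2\le\frac1{\pi\rho^2}\int_{|\tau|<2\rho}|a^b|^2\le\frac{\exp(12\rho^2)}{\rho^2}\,n\int_{D_b}|a|_{FS}^2\,d\mu .$$
Summing over the disjoint discs $D_b$ and over the seven coefficients gives (b).

Now define
$$\varphi(F)=\Bigl(\sum_{b\in B}\max\bigl(0,\ \epsilon-\|F^b-G\|\bigr)^2\Bigr)^{1/2}.$$
At least $\varphi(F)^2/\epsilon^2$ points of $B$ are blocked. By (b) and the triangle inequality, $\varphi$ is $L$-Lipschitz. Moreover $\varphi\le\epsilon\sqrt{\#B}$, while (a) gives $\mathbf E\,\varphi^2\ge\gamma\epsilon^2\,\#B/4$. Hence
$$\mathbf E\,\varphi\ge\frac{\gamma\epsilon}{4}\sqrt{\#B}\ge3\alpha\sqrt n$$
for some constant $\alpha>0$.

Let $V'\subset V_p$ be a subspace of codimension $q\le(\alpha/L)^2n$, possibly $V_p$ itself. The orthogonal projection $F'$ of $F$ on $V'$ is a standard Gaussian vector of $V'$, and $\mathbf E\,|F-F'|\le\sqrt q$. So $\mathbf E\,\varphi(F')\ge2\alpha\sqrt n$.

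By Gaussian concentration [10], an $L$-Lipschitz function falls at least $s$ below its mean with probability at most $\exp(-s^2/2L^2)$. Therefore, outside an event of probability at most $\exp(-\alpha^2n/2L^2)$, we have $\varphi(F')>\alpha\sqrt n$. More than $\alpha^2n/\epsilon^2$ points of $B$ are then blocked for $F'$.

Fix $\delta>0$ with $8C_1\delta^2\le\alpha^2/\epsilon^2$. For large $n$, four discs of radius $\delta$ cannot contain all the blocked points. We can thus choose five of them, one after another, at mutual distance at least $\delta$. For large $n$, their discs without sections have radius smaller than the filtering radius attached to $\delta$. So every entire curve of $X_{F'}$ lies in a singular fibre.

Being blocked is an open condition on $F'$, so $F'\in U_p$. Since $n\ge p$, assertion (2) holds with $c=\alpha^2/2L^2$. $\square$

## References

[1] A. Aravena, J. Negrete, W. Yeong, *Pseudo-hyperbolicity of Horikawa surfaces*, preprint 2026, arXiv:2608.08276.

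[2] W. Bergweiler, *A new proof of the Ahlfors five islands theorem*, J. Anal. Math. **76** (1998), 337–347.

[3] R. Brody, *Compact manifolds and hyperbolicity*, Trans. Amer. Math. Soc. **235** (1978), 213–219.

[4] J. Duval, *Une sextique hyperbolique dans $P^3(\mathbf C)$*, Math. Ann. **330** (2004), 473–476.

[5] D. Gayet, J.-Y. Welschinger, *Lower estimates for the expected Betti numbers of random real hypersurfaces*, J. London Math. Soc. **90** (2014), 105–120.

[6] B. Guo, L. Hou, S.-Y. Xie, *Kobayashi hyperbolicity conjecture*, preprint 2026, arXiv:2612.13488.

[7] W. K. Hayman, *Meromorphic functions*, Clarendon Press, Oxford, 1964.

[8] E. Horikawa, *Algebraic surfaces of general type with small $c_1^2$, I*, Ann. of Math. **104** (1976), 357–387.

[9] S. Kobayashi, *Hyperbolic complex spaces*, Springer, Berlin, 1998.

[10] M. Ledoux, *The concentration of measure phenomenon*, Amer. Math. Soc., Providence, 2001.

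[11] Y. Liu, *Construction of hyperbolic Horikawa surfaces*, Ann. Inst. Fourier **68** (2018), 541–561.

[12] M. McQuillan, *Diophantine approximations and foliations*, Publ. Math. IHÉS **87** (1998), 121–174.

[13] F. Nazarov, M. Sodin, *On the number of nodal domains of random spherical harmonics*, Amer. J. Math. **131** (2009), 1337–1357.

[14] U. Persson, *Chern invariants of surfaces of general type*, Compositio Math. **43** (1981), 3–58.

[15] X. Roulleau, E. Rousseau, *On the hyperbolicity of surfaces of general type with small $c_1^2$*, J. London Math. Soc. **87** (2013), 453–477.

[16] B. Shiffman, M. Zaidenberg, *Constructing low degree hyperbolic surfaces in $P^3$*, Houston J. Math. **28** (2002), 377–388.

[17] L. Zalcman, *A heuristic principle in complex function theory*, Amer. Math. Monthly **82** (1975), 813–817.
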